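\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Sharp Energy Criteria for the Stability of Poisson Equilibria\\ and Hamiltonian Relative Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\SE}{\mathit{SE}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}\maketitle

\begin{abstract}
\noindent
We give necessary and sufficient conditions for an equilibrium of a Poisson system to have a stability that survives perturbation of the Hamiltonian. The equilibrium is totally stable under $C^0$-small perturbations if and only if the Hamiltonian is constant on no nontrivial limit of paths in the symplectic leaves. This condition is strictly weaker than the $T_2$ condition of Patrick, Roberts and Wulff. For subanalytic systems whose closed leaves are dense, it remains necessary when the perturbations are required to be $C^2$-small. Examples show that neither hypothesis can be omitted and that $C^2$ cannot be replaced by $C^\infty$. When closed leaves are dense we also show that a $C^2$-generic Hamiltonian with any prescribed $2$-jet is Lyapunov stable only if its level sets in the leaves confine the motion. The results are applied to relative equilibria for non-compact symmetry groups.
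\end{abstract}

\tableofcontents

\section{Introduction}

A trajectory of a Poisson system cannot leave its symplectic leaf or its energy level. Energy methods prove that an equilibrium is stable by showing that these two constraints leave nearby trajectories no room to escape. At a regular point it is enough to examine the Hamiltonian on the leaf of the equilibrium \cite{Arnold,LM}. Weinstein \cite{W84} asked for a theory that would cover singular points. In this paper we find the weakest condition of this kind that survives perturbation of the Hamiltonian, and we prove converse theorems which say that, on a large class of Poisson manifolds, no other mechanism of stability survives.

The most general topological test known to us is that of Patrick, Roberts and Wulff \cite[Theorem 3.1]{PRW}, which builds on work of Montaldi \cite{Mo}. They attach to an equilibrium $x_e$ and a neighbourhood $U$ the set $T_2^U(x_e)$ of points whose leaves in $U$ cannot be separated from the leaf of $x_e$. They prove that $x_e$ is stable if
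\begin{equation}\label{T2}
h^{-1}\bigl(h(x_e)\bigr)\cap T_2^U(x_e)=\{x_e\},
\end{equation}
and they express the belief that no sharper general result is possible. Ortega, Planas-Bielsa and Ratiu \cite{OPR} later compared \eqref{T2} with the use of continuous Casimirs, and obtained forward stability from Lyapunov functions that are not conserved. Montaldi and Rodr\'iguez-Olmos \cite{MRO} treated relative equilibria with isotropy when the momentum isotropy group is compact. All of these results are sufficient conditions.

Can \eqref{T2} be weakened? The set $T_2^U(x_e)$ merges the limits of many different sequences of leaves, whereas a sequence of escaping trajectories follows only one. We therefore consider separately each \emph{leaf limit}, that is, each compact set through $x_e$ which is a limit of paths in leaves. Condition \eqref{T2} forces the energy level of $x_e$ to meet every small leaf limit in $x_e$ alone. We show that it is enough that the energy level \emph{contain} no nontrivial leaf limit (Theorem \ref{thm:test}). This succeeds for an open set of Hessians on a four-dimensional Lie--Poisson space where \eqref{T2} fails (Example \ref{ex:strict}). The condition is also necessary and sufficient for \emph{total stability} under $C^0$-small perturbations of $h$. Total stability is Malkin's notion \cite{Malkin}, here restricted to Hamiltonian perturbations; for such restricted forms see \cite{SV}. On a symplectic manifold our condition says that $x_e$ is a connected component of its level set, which is known to imply stability \cite{PSV}.

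A $C^0$-small change of Hamiltonian can change the vector field drastically. The converse that matters for Hessian tests concerns $C^2$-small changes, and this is our main result. Suppose that the closed leaves are dense near $x_e$. If the level sets of $h$ in the leaves do not confine, then a $C^2$-small perturbation with zero $2$-jet at $x_e$ makes $x_e$ Lyapunov unstable, and for generic Hamiltonians stability is equivalent to confinement (Theorem \ref{thm:converse}). If moreover the system is subanalytic, the leaf limit condition is equivalent to total stability under $C^2$-small perturbations (Theorem \ref{thm:tame}). For elliptic equilibria of symplectic systems with sufficiently many degrees of freedom, instability can be produced by much smoother perturbations; see Douady \cite{Do} and, for recent work, \cite{FPSS}. Our theorems are limited to $C^2$, but they apply at singular points and need no ellipticity or nondegeneracy.

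One would like the $C^2$ converse to hold on every Poisson manifold. It does not. For the affine group of the line there is a polynomial system which is robustly stable although energy and momentum do not confine it (Example \ref{ex:aff}). Examples \ref{ex:zigzag} and \ref{ex:KAM} show that subanalyticity is also needed, and that the converse fails in $C^r$ for large $r$.

For relative equilibria the sufficient condition holds for every proper action. For free actions the converse applies to reductive, nilpotent and Euclidean groups (Theorem \ref{thm:RE}). For analytic systems with reductive or Euclidean symmetry, \eqref{T2} turns out to be necessary as well as sufficient for total stability (Corollary \ref{cor:RE}). So the belief expressed in \cite{PRW} is justified for these groups, though not in general. We do not determine the largest $r$ for which the converse holds in $C^r$. Nor do we prove a converse for non-free actions, or a $C^2$ converse for groups such as the Mautner group, whose generic coadjoint orbits are not locally closed.

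The paper is arranged as follows. Section \ref{sec:top} introduces leaf limits. Section \ref{sec:test} contains the stability test, Sections \ref{sec:conv} and \ref{sec:tame} the converse theorems, and Section \ref{sec:ex} the examples. Relative equilibria are treated in Section \ref{sec:RE}. Section \ref{sec:conn}, which is independent of the others, proves the connecting lemma on which the converse theorems rest. Results of \cite{PRW} are numbered as in its arXiv version of January 2002.

\section{Topology and Stability}\label{sec:top}

Let $X$ be a locally compact metric space, partitioned into subsets called \emph{leaves}. A \emph{leaf path} is a continuous curve $[0,1]\to X$ whose image lies in a single leaf.

\begin{definition}
A \emph{leaf limit} at $x\in X$ is a compact set $K\ni x$ which is the limit, in the Hausdorff metric, of the images of a sequence of leaf paths. It is \emph{trivial} if $K=\{x\}$.
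\end{definition}

Leaf limits are connected. The next lemma refines the confinement arguments of \cite[Lemma 1.4]{Mo} and \cite[Lemma 2.3]{PRW}.

\begin{lemma}\label{lem:top}
Let $f\colon X\to\R$ be continuous and $x\in X$. The following are equivalent.
\begin{enumerate}
\item $f$ is constant on no nontrivial leaf limit at $x$.
\item For every neighbourhood $U$ of $x$ there are a neighbourhood $V$ of $x$ and $\epsilon>0$ such that every leaf path which starts in $V$, and on which $f$ varies by at most $\epsilon$, lies in $U$.
\end{enumerate}
If these fail, then every neighbourhood of $x$ contains a nontrivial leaf limit on which $f$ is constant.
\end{lemma}

\begin{proof}
Suppose that 2 fails for some $U$. Then it fails for every small compact neighbourhood $U'$ of $x$. Stopping paths when they first reach $\partial U'$, we obtain leaf paths $c_n$ in $U'$ such that $c_n(0)\to x$, $c_n(1)\in\partial U'$, and the oscillation of $f$ on $c_n$ tends to zero. The compact subsets of $U'$ form a compact space, so a subsequence of the images converges to some $K\subseteq U'$. This set contains $x$ and meets $\partial U'$, and $f$ is constant on it.

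Conversely, let $f$ be constant on a nontrivial leaf limit $K$, and let $U$ be a closed neighbourhood of $x$ that does not contain $K$. The paths converging to $K$ have subpaths which start arbitrarily near $x$ and end outside $U$. The oscillation of $f$ on them tends to zero, so 2 fails.
\end{proof}

\begin{remark}
If $f$ is exactly constant on each $c_n$, then it is constant on $K$ even when $f$ takes values in an arbitrary Hausdorff space. So an equilibrium of a flow that preserves the leaves is stable as soon as some such conserved quantity is constant on no nontrivial leaf limit.
\end{remark}

\section{Stability of Poisson Equilibria}

Our questions are local, so we work in a chart. Let $\Pi$ be a smooth Poisson tensor defined near the closure of the open unit ball $B\subset\R^n$, and let $x_e=0$. We write $B_s$ for the open ball of radius $s$ about $0$. The \emph{leaves} are the connected symplectic leaves of $B$. By the splitting theorem \cite{W83}, a continuous or $C^k$ curve in $B$ with image in a leaf is continuous or $C^k$ as a curve in that leaf.

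Hamiltonians belong to $C^2(\bar B)$, and $X_h=\Pi^\sharp dh$ is the vector field of $h$. We fix a Hamiltonian $h$ with $h(x_e)=0$ and an equilibrium at $x_e$. As in \cite{PRW}, stability refers to both directions of time.

\subsection{Topological Tests}\label{sec:test}

\begin{definition}
The equilibrium $x_e$ is \emph{$C^r$-totally stable} if for every neighbourhood $U$ of $x_e$ there are a neighbourhood $V$ and $\epsilon>0$ with the following property. For every $g\in C^2(\bar B)\cap C^r(\bar B)$ with $\|g\|_{C^r}<\epsilon$, every trajectory of $h+g$ that meets $V$ stays in $U$.
\end{definition}

The property becomes weaker as $r$ increases, and it always implies Lyapunov stability. Our test is the condition
\begin{equation}\tag{L}
\text{$h$ is constant on no nontrivial leaf limit at $x_e$.}
\end{equation}
To show that it is necessary we must turn arcs into trajectories.

\begin{lemma}\label{lem:arc}
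Let $c\colon[0,1]\to B$ be an embedded $C^4$ arc in a leaf. There is $f\in C^2(\bar B)$ such that $f(c(s))=0$ and $X_f(c(s))=\dot c(s)$ for all $s$.
\end{lemma}

\begin{proof}
Along $c$ the map $\Pi^\sharp$ has constant rank and its image contains $\dot c$. Hence there is a $C^3$ covector field $\alpha(s)$ with $\Pi^\sharp\alpha=\dot c$. By skew-symmetry $\langle\alpha,\dot c\rangle=0$. Extend $c$ and $\alpha$ slightly, and choose a $C^3$ function $\varsigma$ near the arc with $\varsigma(c(s))=s$. Then
\[
f(x)=\bigl\langle\alpha(\varsigma(x)),\,x-c(\varsigma(x))\bigr\rangle
\]
vanishes on the arc and has differential $\alpha$ there. Multiply it by a cutoff function.
\end{proof}

\begin{theorem}\label{thm:test}
The equilibrium $x_e$ is $C^0$-totally stable if and only if {\rm(L)} holds. Condition {\rm(L)} holds whenever \eqref{T2} holds for some open neighbourhood $U$.
\end{theorem}

\begin{proof}
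A segment of a trajectory of $h+g$ is a leaf path on which $h$ varies by at most $2\|g\|_{C^0}$. So (L) implies $C^0$-total stability by Lemma \ref{lem:top}.

Suppose that (L) fails. By Lemma \ref{lem:top} there is $R>0$ such that, for all small $\epsilon$, some leaf $L$ contains a path from $B_\epsilon$ to the complement of $\bar B_R$ on which $|h|<\epsilon$. Since $L\cap\{|h|<\epsilon\}$ is open in $L$, we can replace this path by a smooth embedded arc. Take $f$ from Lemma \ref{lem:arc}. Let $\chi$ be a cutoff function equal to $1$ near the arc and supported where $|h|,|f|<\epsilon$, and put $g=\chi(f-h)$. Then $\|g\|_{C^0}\le2\epsilon$ and the arc is a trajectory of $h+g$. Hence $x_e$ is not $C^0$-totally stable.

Finally, let $K\subset U$ be a leaf limit and $y\in K$. The approximating paths eventually lie in leaves of $U$, and they pass arbitrarily near both $x_e$ and $y$. So any two open unions of leaves of $U$ that contain $x_e$ and $y$ respectively must meet. This is the definition of $y\in T_2^U(x_e)$. Thus \eqref{T2} implies (L), by the last statement of Lemma \ref{lem:top}.
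\end{proof}

The Energy-Casimir method of \cite[Theorem 3.6]{PRW} uses finitely many submanifolds that cover $T_2^U(x_e)$. In the following version both the submanifold and the added function may depend on the leaf limit.

\begin{corollary}\label{cor:hess}
Suppose that for each sufficiently small nontrivial leaf limit $K$ there are a submanifold $M\ni x_e$ and a $C^2$ function $C$, constant on $K$, such that $x_e$ is not isolated in $K\cap M$ and $(h+C)|_M$ has a critical point at $x_e$ with definite Hessian. Then $x_e$ is $C^0$-totally stable.
\end{corollary}

\begin{proof}
The function $h+C$ is not constant on $K\cap M$, so $h$ is not constant on $K$.
\end{proof}

\subsection{The Converse for $C^2$ Perturbations}\label{sec:conv}

\begin{definition}
An \emph{energy path} of $h$ is a leaf path on which $h$ is constant and $X_h$ does not vanish. The point $x_e$ is \emph{confined} if for every neighbourhood $U$ there is a neighbourhood $V$ such that all energy paths meeting $V$ lie in $U$. It is \emph{totally confined} if, for each $U$, one $V$ serves for all Hamiltonians in some $C^2$ neighbourhood of $h$.
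\end{definition}

These notions involve only $h$ and the leaves, since $X_h\ne0$ means that $dh$ is nonzero on the leaf. Segments of nonconstant trajectories are energy paths, so confinement implies stability. For the converse we assume:
\begin{equation}\tag{C}
\text{the leaves that are closed subsets of $B$ have dense union.}
\end{equation}
This holds near every regular point. By Sard's theorem it also holds for every bracket $\{f,g\}=\nabla A\cdot(\nabla f\times\nabla g)$ on $\R^3$ with $A$ smooth. Further cases are given in Section \ref{sec:RE}.

\begin{theorem}\label{thm:converse}
Assume {\rm(C)}.
\begin{enumerate}
\item $x_e$ is $C^2$-totally stable if and only if it is totally confined.
\item If $x_e$ is not confined, there are functions $g$ with arbitrarily small $C^2$ norm and zero $2$-jet at $x_e$ such that $x_e$ is Lyapunov unstable for $h+g$.
\item Among the $C^2$ Hamiltonians with any prescribed $2$-jet at $x_e$, there is a residual set for which $x_e$ is Lyapunov stable if and only if it is confined.
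\end{enumerate}
\end{theorem}

By part 2, a condition on $dh(x_e)$ and $d^2h(x_e)$ guarantees stability for all $C^2$ Hamiltonians only if it guarantees confinement. The same is true of any $C^2$-open condition on $h$. The proof needs two preliminary results.

\begin{lemma}\label{lem:persist}
Let $c$ be an energy path of $h$ with energy $e$, and let $\delta>0$. If $h'$ is sufficiently $C^1$-close to $h$, $e'$ is sufficiently close to $e$, and $x'$ is sufficiently close to $c(0)$, then the leaf through $x'$ contains an energy path of $h'$ with energy $e'$ that is uniformly $\delta$-close to $c$.
\end{lemma}

\begin{proof}
Using a partition of unity, choose a smooth one-form $\beta$ such that $Y=\Pi^\sharp\beta$ satisfies $dh(Y)>0$ along $c$. The flow $\psi$ of $Y$ preserves the leaves. For small $\tau>0$ and all $s$,
\[
h(\psi_{-\tau}c(s))<e<h(\psi_\tau c(s)),\qquad dh(Y)>0\ \text{ on }\psi_{[-\tau,\tau]}c(s).
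\]
These inequalities persist when $h,e,c$ are replaced by nearby $h',e',c'$. We can approximate $c$ uniformly by a finite concatenation of integral curves of smooth Hamiltonian vector fields, starting at $c(0)$. Following the same vector fields from $x'$ gives a leaf path $c'$ near $c$. The equation $h'(\psi_{t(s)}c'(s))=e'$ has a unique solution $t(s)\in(-\tau,\tau)$, which is continuous in $s$. The required path is $\psi_{t(s)}c'(s)$.
\end{proof}

\begin{proposition}\label{prop:escape}
Assume {\rm(C)}. Let $c$ be an energy path, with energy $e$, of a Hamiltonian $h$, and suppose that it runs from $x\in B_R$ to a point outside $\bar B_R$. For every $\epsilon>0$ there is $g$, supported in $\{|h-e|\le\epsilon\}$ and with $\|g\|_{C^2}<\epsilon$, such that $h+g$ has a trajectory segment in $\{|h-e|<\epsilon\}$ joining a point within $\epsilon$ of $x$ to a point outside $\bar B_R$.
\end{proposition}

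\begin{proof}
We may ignore the two conditions involving $|h-e|$. Indeed, if $g$ is small enough and the trajectory starts near enough to $x$, then it lies in $\{|h-e|<\epsilon/2\}$. We can then multiply $g$ by a fixed cutoff function of $h$.

By Lemma \ref{lem:persist} and (C) we may assume that $h$ is smooth and that $c$ lies in a closed leaf $L$. A closed leaf is an embedded submanifold. If $\dim L=2$, then $c$ is contained in a trajectory and we are done. Suppose that $\dim L\ge4$. Choose $R<R'<1$ with $c$ contained in $B_{R'}$, and a smooth proper function $f$ on $L$ that equals $h$ on the compact set $L\cap\bar B_{R'}$. A fixed tubular neighbourhood and cutoff function extend functions on $L$ to $\bar B$, without changing them on $L\cap \bar B_{R'}$. The $C^2$ norm of the extension is bounded by a constant times the $C^2$ norm on a fixed compact subset of $L$. It therefore suffices to perturb $f$ on $L$.

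We use Robinson's Kupka--Smale theorem \cite{Rob}: on a symplectic manifold, the smooth Hamiltonians for which all but countably many closed orbits are nondegenerate are dense in the Whitney $C^\infty$ topology. Here nondegenerate means that $1$ is not an eigenvalue of the linearised Poincar\'e map within the energy level. Together with Sard's theorem, this gives a proper $f'$ near $f$ and a regular value $e'$ near $e$ at which all closed orbits are nondegenerate. Each of these orbits is isolated among those of nearby period, so there are only countably many.

By Lemma \ref{lem:persist}, some component $E$ of the compact level $\{f'=e'\}$ contains both a point near $x$ and a point outside $\bar B_R$. Theorem \ref{thm:conn} provides a $C^2$-small perturbation of $f'$ with a trajectory from a point near $x$ to a point outside $\bar B_R$. We stop this trajectory just after it first leaves $\bar B_R$, so that it stays in $B_{R'}$.
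\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\emph{1.} Total confinement clearly implies $C^2$-total stability. If it fails, there is $R>0$ such that Hamiltonians arbitrarily close to $h$ have energy paths from points arbitrarily near $x_e$ to the complement of $\bar B_R$. Proposition \ref{prop:escape} replaces these paths by trajectories.

\smallskip\noindent\emph{2.} There are $R>0$ and energy paths from points $x_n\to x_e$ to the complement of $\bar B_R$. Their energies $e_n$ tend to $0$, and by Lemma \ref{lem:persist} we may assume that $e_n\ne0$. Pass to a subsequence for which the intervals $I_n=\{e:|e-e_n|\le|e_n|/2\}$ are disjoint. Given $\epsilon>0$, Proposition \ref{prop:escape} provides $g_n$, supported in $h^{-1}(I_n)$ and with $\|g_n\|_{C^2}<2^{-n}\epsilon$. It also provides a trajectory of $h+g_n$ in $h^{-1}(\operatorname{int}I_n)$ that starts within $2^{-n}$ of $x_n$ and leaves $\bar B_R$. These are all trajectories of $h+g$, where $g=\sum g_n$. Each $g_n$ vanishes near $x_e$, so $g$ has zero $2$-jet there.

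\smallskip\noindent\emph{3.} The Hamiltonians with a given $2$-jet form a closed affine subspace of $C^2(\bar B)$. For $k>j\ge2$, let $O_{jk}$ consist of those that have a trajectory from $B_{1/k}$ to the complement of $\bar B_{1/j}$. These sets are open, so the complement of the union of their boundaries is residual. Let $h$ belong to this complement, and suppose that $x_e$ is not confined. For some $j$ and every $k$ there is then an energy path from $B_{1/k}$ to the complement of $\bar B_{1/j}$, and we may take its energy to differ from $h(x_e)$. Proposition \ref{prop:escape} shows that $h\in\overline{O_{jk}}$. Hence $h\in O_{jk}$ for every $k$, and $x_e$ is unstable.
\end{proof}

\subsection{Subanalytic Systems}\label{sec:tame}

To recover (L) from total confinement we need some control of how the leaves approach their limits. We assume:
\begin{equation}\tag{D}
\text{$\Pi$, $h$ and the set $\{(x,y):x,y\text{ lie in the same leaf}\}$ are definable}
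\end{equation}
in an o-minimal structure on the real field. The main cases are semialgebraic and globally subanalytic data. We use definable choice and $C^k$ cell decomposition, for which see \cite{vdD}.

\begin{theorem}\label{thm:tame}
Assume {\rm(C)} and {\rm(D)}. Then $x_e$ is $C^2$-totally stable if and only if {\rm(L)} holds. In particular $C^0$-, $C^1$- and $C^2$-total stability are equivalent.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:test} and \ref{thm:converse} it suffices to show that if (L) fails then $x_e$ is not totally confined.

By Lemma \ref{lem:top} there is $R>0$ such that, for each $\epsilon\in(0,R)$, some leaf meets $\{|h|\le\epsilon\}\cap\{|x|=s\}$ for every $s\in[\epsilon,R]$. Definable choice gives a definable map $\gamma(s,\epsilon)$, for $0<\epsilon\le s< R$, such that
\[
|\gamma(s,\epsilon)|=s,\qquad |h(\gamma(s,\epsilon))|\le\epsilon,
\]
and $\gamma(\cdot,\epsilon)$ takes values in a single leaf. Put $\varphi=h\circ\gamma$ and, where $\partial_s\varphi$ exists,
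\[
Y(s,\epsilon)=\Pi^\sharp\bigl(dh-\partial_s\varphi(s,\epsilon)\,d|x|\bigr)\quad\text{evaluated at }x=\gamma(s,\epsilon).
\]
By cell decomposition there are $s_*>0$ and a positive continuous function $\psi$ on $(0,s_*)$ such that the following hold on $\{0<s<s_*,\ 0<\epsilon<\psi(s)\}$:
\begin{itemize}
\item $\gamma$ and $\varphi$ are $C^4$;
\item each of $\partial_s^2\varphi$ and $\partial_s^3\varphi$ has constant sign, possibly zero;
\item $Y$ vanishes either identically or nowhere.
\end{itemize}
If functions with monotone derivatives tend to zero locally uniformly, then so do their derivatives, by the mean value theorem. Applying this twice, we see that $\varphi(\cdot,\epsilon)\to0$ in $C^2$ on compact subintervals of $(0,s_*)$ as $\epsilon\to0$.

Let $0<s_0<s_1<s_*$. Take a smooth function $\chi$ with compact support in $(0,s_*)$ that equals $1$ near $[s_0,s_1]$, and put
\[
g_\epsilon(x)=-\chi(|x|)\,\varphi(|x|,\epsilon).
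\]
Then $\|g_\epsilon\|_{C^2}\to0$. The Hamiltonian $h+g_\epsilon$ vanishes on the embedded arc $\gamma([s_0,s_1],\epsilon)$, and its vector field along the arc is $Y$. If $Y$ vanishes nowhere, the arc is an energy path of $h+g_\epsilon$. Otherwise it is an energy path of $h+g_\epsilon+\delta f$ for every $\delta\neq0$, where $f$ comes from Lemma \ref{lem:arc}. Since $s_0$ can tend to zero while $s_1$ is fixed, $x_e$ is not totally confined.
\end{proof}

\subsection{Examples}\label{sec:ex}

The first example shows that (L) is strictly weaker than \eqref{T2}. The other three show that the hypotheses of Theorem \ref{thm:tame} are needed.

\begin{example}\label{ex:strict}
Give $\R^4$ the Lie--Poisson structure whose nonzero brackets are $\{z,x\}=x$, $\{z,y\}=2y$ and $\{z,u\}=-3u$. The leaves are the points of the $z$-axis and the surfaces $\{(ae^t,be^{2t},ce^{-3t},z):t,z\in\R\}$ with $(a,b,c)\ne0$. Both (C) and (D) hold for
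\[
h=x^2+4xy+y^2+u^2+z^2 .
\]
Every point of the plane $u=z=0$ near $0$ lies in a leaf of $U$ whose closure contains $0$, and hence lies in $T_2^U(0)$. Since $h$ vanishes on two lines in this plane, \eqref{T2} fails for every $U$. Adding Casimirs does not help, because they are constant on $T_2^U(0)$.

On the other hand, every leaf lies in a set $\{\alpha x^2=\beta y\}$ with $\alpha^2+\beta^2=1$. By compactness of the circle, so does every leaf limit. Such a set is a hypersurface tangent at $0$ to $\{y=0\}$ or to $\{x=0\}$, and $d^2h(0)$ is definite on both hyperplanes. By Corollary \ref{cor:hess} the origin is $C^0$-totally stable. The same argument applies to every Hamiltonian with a critical point at $0$ whose Hessian is definite on these two hyperplanes.
\end{example}

\begin{example}\label{ex:aff}
Give $\R^4$ the Poisson structure whose nonzero brackets are $\{x,y\}=y$ and $\{q,p\}=1$. It is the reduction of $T^*G\times\R^2$ by the affine group $G=\R\ltimes\R$. Write $(x,y)=R(\cos\vartheta,\sin\vartheta)$ and $\rho^2=q^2+p^2$, and let
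\[
h=\tfrac12(R^2-\rho^2).
\]
Condition (D) holds. Condition (C) fails, because the half-spaces $\pm y>0$ are leaves. The ray $(0,s,s,0)$, $s>0$, consists of energy paths, so $0$ is not confined and (L) fails.

Nevertheless $0$ is $C^1$-totally stable. Along a trajectory of $h+g$ we have, up to a choice of time direction,
\[
R\dot R=y\,(yg_x-xg_y),\qquad R^2\dot\vartheta=y\,(R^2+xg_x+yg_y).
\]
Suppose that $|\nabla g|\le\epsilon$ on the trajectory. If $y=0$ initially, then $R$ is constant. Otherwise $y$ keeps its sign, so $\vartheta$ stays in an interval of length $\pi$. As long as $R\ge2\epsilon$, the angle $\vartheta$ is monotone and $|\dot R|\le\epsilon|y|\le2\epsilon|\dot\vartheta|$. Therefore $R(t)\le R(0)+2\epsilon+2\pi\epsilon$, and conservation of $h+g$ gives
\begin{equation}\label{affbound}
R(t)^2+\rho(t)^2\le\rho(0)^2+2\bigl(R(0)+9\epsilon\bigr)^2+4\sup|g|.
\end{equation}
This proves the claim.

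Now suppose that $g(0)=0$, $dg(0)=0$ and $|d^2g|\le\kappa$. Suppose that a trajectory starts at distance $\delta$ from $0$ and reaches distance $2\delta$. Up to the first time it does so, \eqref{affbound} applies with $\epsilon=2\kappa\delta$ and $|g|\le2\kappa\delta^2$. It gives $4\delta^2\le(2+O(\kappa))\delta^2$, which is false for small $\kappa$. So $0$ is Lyapunov stable for \emph{every} Hamiltonian $C^2$-close to $h$ with a critical point at $0$. Thus Theorem \ref{thm:tame} and parts 1 and 2 of Theorem \ref{thm:converse} fail without (C). As in the examples of \cite{OPR}, stability here comes from a monotone quantity rather than a conserved one.
\end{example}

\begin{example}\label{ex:zigzag}
For $n\ge10$ let $\Gamma_n\subset\R^3$ be the arc $(n^{-1}\sin n^2z,\ n^{-1},\ z)$, $0\le z\le\frac12$, and let $N_n$ be its open $n^{-3}$-neighbourhood. The sets $N_n$ are disjoint. Choose $A_n\in C_c^\infty(N_n)$ with a regular level set that bounds a thin tube around $\Gamma_n$. If $\kappa_n>0$ decreases fast enough, then $A=\sum\kappa_nA_n$ is smooth. The bracket $\nabla A\cdot(\nabla f\times\nabla g)$ satisfies (C). The segment $\{(0,0,z):0\le z\le\frac12\}$ is a leaf limit at $0$, so (L) fails for $h=x$.

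Let $|\nabla g|\le\frac12$. Consider two points of $N_n$ whose heights are consecutive extrema of $\sin n^2z$. Their distance and the difference of their $x$-coordinates are both $2/n+O(n^{-2})$. For large $n$ they therefore have different values of $h+g$. It follows that trajectories of $h+g$ in $N_n$ have diameter $O(1/n)$, uniformly in $g$. All other trajectories are points, and a small neighbourhood of $0$ meets $N_n$ only for large $n$. Hence $0$ is $C^1$-totally stable, and Theorem \ref{thm:tame} fails without (D).
\end{example}

\begin{example}\label{ex:KAM}
On symplectic $\R^4$ let $I_j=\frac12(q_j^2+p_j^2)$ and $h=I_1-I_2+I_1^2$. Conditions (C) and (D) hold, and (L) fails. Fix small $0<a<b$. On energy levels near $0$, the return map in the region $a<I_1<b$ is a twist map. By Moser's theorem \cite{Moser}, if $r$ is large enough, each such level of each sufficiently $C^r$-small perturbation of $h$ contains an invariant torus separating $I_1\le a$ from $I_1\ge b$. So $0$ is $C^r$-totally stable for large $r$.
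\end{example}

\section{Stability of Hamiltonian Relative Equilibria}\label{sec:RE}

Let a connected Lie group $G$ act properly and symplectically on a manifold $P$, with equivariant momentum map $J\colon P\to\g^*$. Let $p_e$ be a relative equilibrium of an invariant Hamiltonian $H$. The orbit space $P/G$ is locally compact and metrisable. We take its leaves to be the sets $J^{-1}(\mathcal O)/G$, where $\mathcal O$ is a coadjoint orbit.

We call $p_e$ \emph{$C^r$-totally $G$-stable} if $Gp_e\in P/G$ is totally stable under invariant perturbations of $H$ that are $C^r$-small on a fixed compact neighbourhood of $p_e$. This implies $G$-stability. If the action is free, a ball $S$ in a slice through $p_e$ is a Poisson chart for $P/G$. Its symplectic leaves are the components of the sets $S\cap J^{-1}(\mathcal O)$ \cite[Lemma 4.3]{PRW}, so the two notions of leaf path agree.

\begin{theorem}\label{thm:RE}\mbox{}
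\begin{enumerate}
\item If $H$ is constant on no nontrivial leaf limit at $Gp_e$, then $p_e$ is $C^0$-totally $G$-stable. For free actions the converse holds.
\item If the action is free and the closed coadjoint orbits are dense in $\g^*$, then the conclusions of Theorem \ref{thm:converse} hold for invariant Hamiltonians.
\item Suppose in addition that $\operatorname{Ad}(G)$ is semialgebraic, and that the symplectic manifold $P$, the action and $H$ are real analytic. Then $p_e$ is $C^2$-totally $G$-stable if and only if $H$ is constant on no nontrivial leaf limit at $Gp_e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every invariant Hamiltonian conserves $J$, so part 1 follows from Lemma \ref{lem:top} and Theorem \ref{thm:test}.

For a free action $J$ is a submersion, and hence an open map. The preimage of the union of the closed orbits is therefore dense and invariant, so it meets $S$ in a dense set. This gives (C), and part 2 follows.

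For part 3 take $S$ to be relatively compact in an analytic slice. Then $\Pi$, $H|_S$ and $J|_S$ are globally subanalytic, and the relation of lying in the same coadjoint orbit is semialgebraic. The connected components of the members of a definable family form a definable family \cite{vdD}. So (D) holds and Theorem \ref{thm:tame} applies.
\end{proof}

The hypotheses on $G$ in parts 2 and 3 hold for reductive groups, whose semisimple orbits are closed and dense. They also hold for nilpotent groups and for $\SE(2)$ and $\SE(3)$, all of whose coadjoint orbits are closed. In the reductive and Euclidean cases the test can be stated without leaf limits.

\begin{corollary}\label{cor:RE}
Let $G$ be reductive, $\SE(2)$ or $\SE(3)$, and suppose that the action is free and the system is real analytic. Let $Y\subset S$ be the set on which $C\circ J=C(J(p_e))$ for every invariant polynomial $C$ on $\g^*$. The following are equivalent.
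\begin{enumerate}
\item $p_e$ is isolated in $Y\cap H^{-1}(H(p_e))$.
\item Condition \eqref{T2} holds for some neighbourhood $U$ of $p_e$ in $S$.
\item $p_e$ is $C^2$-totally $G$-stable.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $T_2^U(p_e)\subset Y$, statement 1 implies 2, and 2 implies 3 by Theorem \ref{thm:test}. Suppose that 1 fails. The curve selection lemma gives a nonconstant analytic arc $c$ in $Y\cap H^{-1}(H(p_e))$ with $c(0)=p_e$. By Theorem \ref{thm:RE} it is enough to show that an initial piece of $c$ is a leaf limit.

For reductive $G$, a common level set of the invariant polynomials is a finite union of orbits. This is Kostant's theorem \cite{Ko}, combined with the fact that the real points of a complex orbit form finitely many real orbits. Hence $J(c(s))$ lies in a single orbit for $0<s\le s_*$, and $c([0,s_*])$ is the limit of the leaf paths $c([1/n,s_*])$.

For the Euclidean groups write $\mu=(\mu^r,\mu^a)$ for the angular and linear momenta. The invariants are generated by $|\mu^a|^2$ and, for $\SE(3)$, by $\mu^r\cdot\mu^a$. Their level sets with $\mu^a\neq0$ are single orbits, so the previous argument applies if $J^a(p_e)\ne0$. Otherwise $J(c(s))=(\mu^r(s),0)$. Choose a continuous unit vector $u(s)$ for $0\le s\le s_*$, orthogonal to $\mu^r(s)$ in the case of $\SE(3)$. For each $\epsilon>0$ the path $(\mu^r(s),\epsilon u(s))$ lies in a single orbit. Since $J$ is a submersion, these paths lift to paths in $P$ that converge to $c$ as $\epsilon\to0$, provided $s_*$ is small. Their projections to $P/G$ are the required leaf paths.
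\end{proof}

\begin{remark}
For the Euclidean groups with $J^a(p_e)=0$, the set $Y=S\cap\{J^a=0\}$ is a submanifold. The differential $dH(p_e)$ is nonzero on $Y$ exactly when the generator of $p_e$ has a nonzero rotational part. These are the \emph{wild} relative equilibria, to which the Energy-Momentum tests of \cite[Corollaries 4.18 and 4.19]{PRW} do not apply. Corollary \ref{cor:RE} shows that, for analytic systems with $\dim Y\ge2$, they are never $C^2$-totally $G$-stable.
\end{remark}

\section{The Connecting Lemma}\label{sec:conn}

It remains to prove the following result, which was used in Proposition \ref{prop:escape}.

\begin{theorem}\label{thm:conn}
Let $h$ be a smooth function on a symplectic manifold $(M,\omega)$ of dimension $m+2\ge4$, equipped with a Riemannian metric. Let $E$ be a compact connected component of a regular level of $h$ that contains at most countably many closed orbits. Let $A_0,A_1\subset E$ be nonempty and open. For every $\epsilon>0$ there is a smooth function $g$, supported within distance $\epsilon$ of $E$ and with $\|g\|_{C^2}<\epsilon$, such that a trajectory of $h+g$ runs from $A_0$ to $A_1$.
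\end{theorem}

This is a version of the connecting lemma for pseudo-orbits of Bonatti and Crovisier \cite{BC} and of Arnaud, Bonatti and Crovisier \cite{ABC}. Bessa, Ferreira, Rocha and Varandas \cite{BFRV} adapted that lemma to Hamiltonian flows on closed manifolds. Our leaves are not compact, so we give a full proof. Its plan is theirs: the local perturbations are those of Pugh and Robinson \cite{PR}, and the shortcuts are Hayashi's \cite{Ha}. We shorten it by building a tower over a single path and by using a variational substitute for Pugh's linear algebra lemma.

We assume that $h=0$ on $E$ and write $\phi_t$ for the flow on $E$.

\subsection{Towers}

A \emph{tower of height $N$} is given by a hypersurface $D^+\subset E$ transverse to the flow and a relatively compact open subset $D\subset D^+$. We require that $(t,w)\mapsto\phi_t(w)$ be injective on $[0,N]\times D^+$, and that $D^+$ be identified symplectically with an open subset of $\R^m$. In the coordinates $(t,w)$ we have $X_h=\partial_t$, and $\omega|_E$ is the standard form in $w$.

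\begin{lemma}\label{lem:tower}
For every $N$ there is a tower of height $N$ such that $\phi_\R(D)$ contains a path from $A_0\cap D$ to $A_1\cap D$.
\end{lemma}

\begin{proof}
Since $\dim E\ge3$, a generic smooth path $\gamma$ from $A_0$ to $A_1$ is embedded, is nowhere tangent to $X_h$, and misses all closed orbits. By multijet transversality we may also assume that the solutions $(s,s',t)$ of $\phi_t\gamma(s)=\gamma(s')$ with $s\ne s'$ are isolated. The solutions with $|t|\le3N$ cannot accumulate at $s=s'$. Indeed, at such a limit point $t=0$, and there the map $(t,s)\mapsto\phi_t\gamma(s)$ is an immersion. Hence the set
\[
Z=\{x\in\gamma:\ \phi_t(x)\in\gamma\text{ for some }0<|t|\le3N\}
\]
is finite. Shortening $\gamma$, we may assume that its endpoints are not in $Z$.

An orbit through a point of $Z$ is not closed, so it visits $Z$ only finitely often. After its last visit, its intersections with $\gamma$ are more than $3N$ apart in time. It therefore contains a point $y$ such that $\phi_{[-N,N]}(y)$ misses $\gamma$. Choose one such point $y_j$ on each orbit that meets $Z$. Choose closed transverse discs $D_j$ about these points, each in a Darboux chart of a transversal. Take them so small that $\phi$ is injective on $[0,N]\times\bigcup D_j$, with image disjoint from $\phi_{[0,N]}(\gamma)$.

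The open set $\bigcup\phi_\R(\operatorname{int}D_j)$ contains $Z$. Remove from $\gamma$ small open arcs around the points of $Z$ that lie in this set, and call the remainder $\gamma'$. Then $\phi$ is injective on $[0,N]\times(\gamma'\cup\bigcup D_j)$. Thicken each arc of $\gamma'$ to a transverse hypersurface, and enlarge the discs slightly. A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of it, so $\phi$ remains injective if the thickening is thin enough. By the isotropic neighbourhood theorem, each arc has a neighbourhood in its hypersurface that is a Darboux chart. This gives $D^+$, and we let $D$ be a relatively compact neighbourhood of $\gamma'\cup\bigcup D_j$ in it.
\end{proof}

\subsection{Local Perturbations}

Given a tower, for $1\le k\le N$, $w\in D^+$ and $v\in\R^m$, let $|v|_{k,w}$ be the length of $d\phi_k(w)v$ in $TE/\R X_h$. These are Euclidean norms on $\R^m$ that depend continuously on $w$. Fix a smooth retraction $\varpi$ of a tubular neighbourhood of $E$ onto $E$.

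\begin{lemma}\label{lem:push}
Given $\epsilon>0$ there is $\eta\in(0,\frac14)$ such that every tower, of any height, admits $r_0>0$ with the following property. Suppose that $r\le r_0$, that
\[
\cE=\{w:|w-a|_{k,a}\le r\}\subset D,\qquad\text{and that}\quad |b-a|_{k,a}\le\eta r .
\]
Then there is a smooth $g$ with $\|g\|_{C^2}<\epsilon$, supported in $\varpi^{-1}((k-1,k)\times\cE)\cap\{|h|\le r\}$, such that a trajectory of $h+g$ runs in $[k-1,k]\times\cE\subset E$ from $(k-1,a)$ to $(k,b)$.
\end{lemma}

\begin{proof}
Let $v=b-a$, which we may assume to be nonzero. Let $\ell$ be the linear form on $\R^m$ whose Hamiltonian vector field is $v$, so that $\ell(v)=0$. Fix a smooth $\beta\ge0$ with compact support in $(-1,0)$ and integral $1$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $s\in[\frac12,\frac32]$ put
\[
G(t,w)=s\,\beta(t-k)\,\chi\bigl(|w-a|_{k,a}/r\bigr)\,\ell(w-a),\qquad g=\chi(|h|/r)\,G\circ\varpi .
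\]

We write $C$ for constants that do not depend on the tower and $C'$ for constants that may. The form $\omega$ is invariant under the flow and descends to $TE/\R X_h$. Hence $|\ell(v')|\le C\eta r|v'|_{k,a}$ for all $v'$. The derivatives $d\phi_t$ with $|t|\le1$ are bounded on $E$. Hence, if $r_0$ is small, $|dw(\zeta)|_{k,a}\le C|\zeta|$ for all vectors $\zeta$ tangent to $E$ at points of $[k-1,k]\times\cE$. Terms that involve derivatives of $t$, or second derivatives of $w$, have constants $C'$ but carry an extra factor $r$. Thus
\[
|G|\le C\eta r^2,\qquad|\nabla G|\le C\eta r+C'r^2,\qquad|\nabla^2G|\le C\eta+C'r,
\]
and so $\|g\|_{C^2}\le C\eta+C'r$. We choose $\eta$, and then $r_0$, to make this less than $\epsilon$.

On the strip $\{(t,a+\lambda v):|\lambda|\le2\}$ we have $dg|_{TE}=s\beta\,\ell(dw)$. In particular $dg(X_h)=0$, so $X_g$ is tangent to $E$ there. It follows that $X_g=s\beta v+\mu\partial_t$, where $|\mu|\le C'r\le\frac15$ for small $r_0$. So $X_{h+g}$ is tangent to the strip, and along it $d\lambda/dt=s\beta/(1+\mu)$. The trajectory starting at $(k-1,a)$ therefore reaches $t=k$ with $\frac56s\le\lambda\le\frac54s$. By continuity, some $s\in[\frac12,\frac32]$ gives $\lambda=1$.
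\end{proof}

Lemma \ref{lem:push} is unaffected by rescaling the norm $|\cdot|_{k,a}$, except for the meaning of $r$. The norms at different heights $k$ can be very different, and the next lemma finds one norm adapted to all of them. The normalisation used in it is that of Tyler \cite{Ty} and Forster \cite{Fo}.

\begin{lemma}\label{lem:lin}
Let $|\cdot|_1,\dots,|\cdot|_N$ be Euclidean norms on $\R^m$. There are a Euclidean norm $|\cdot|$ and positive multiples $|\cdot|'_k$ of the given norms, all depending continuously on the given norms, such that $|\cdot|\le|\cdot|'_k$ and every $v\in\R^m$ can be written as $v_1+\dots+v_N$ with
\[
|v_k|'_k\le\frac mN|v|,\qquad|v_1+\dots+v_k|\le|v|\qquad(1\le k\le N).
\]
\end{lemma}

\begin{proof}
Write $|v|_k^2=v^TQ_k^{-1}v$. Consider $\sum_k\log\tr(SQ_k)$ as a function of positive definite matrices $S$ with $\det S=1$. It is proper. It is strictly convex along each curve $S^{1/2}e^{tA}S^{1/2}$ with $A\ne0$ symmetric and traceless. So it has a unique minimiser $S$, which depends continuously on the $Q_k$.

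Put $|v|^2=v^TSv$, and define $|\cdot|_k'$ by rescaling $Q_k$ so that $\tr(SQ_k)=1$. In coordinates in which $S=I$ we have $0<Q_k\le I$, and hence $|\cdot|\le|\cdot|'_k$. The Lagrange condition says that $\sum Q_k$ is a multiple of $I$, and taking traces gives $\sum Q_k=\frac NmI$. Put $v_k=\frac mNQ_kv$. Then
\[
(|v_k|'_k)^2=\Bigl(\frac mN\Bigr)^2v^TQ_kv\le\Bigl(\frac mN\Bigr)^2|v|^2 .
\]
The last inequality of the lemma holds because $0\le\frac mN\sum_{j\le k}Q_j\le I$.
\end{proof}

\subsection{Shortcuts}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Take $\eta$ from Lemma \ref{lem:push}. Put $q=401^m$ and $\theta=100/\eta$, and choose $N$ so large that $\theta^{q+1}m/N\le\frac12$. Take a tower of height $N$ from Lemma \ref{lem:tower}. Let $F$ be the first return map of $D$, defined at those points whose forward orbits return.

\smallskip\noindent\emph{Step 1: a cover of $D$.}
Lemma \ref{lem:lin} gives continuous families of norms $|\cdot|_x$ and $|\cdot|'_{k,x}$ for $x\in\bar D$. For small $\delta>0$ and $x\in D$ put
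\[
\rho(x)=\tfrac1{10}\min\Bigl(\delta,\ \inf_{y\notin D}|y-x|_x\Bigr),\qquad
\|\cdot\|_x=\frac{|\cdot|_x}{\rho(x)},\qquad\|\cdot\|_{k,x}=\frac{|\cdot|'_{k,x}}{\rho(x)} .
\]
Suppose that $\|y-x\|_x\le1$. Then $y\in D$. If $\delta$ is small, uniform continuity shows that the norms of Lemma \ref{lem:lin} at $x$ and at $y$ agree within a factor $1.1$, and then $\rho(x)$ and $\rho(y)$ agree within a factor $1.25$. Consequently
\begin{equation}\label{slow}
\|y-x\|_x\le1\ \Longrightarrow\ \text{each norm at $y$ is within a factor $2$ of the same norm at $x$.}
\end{equation}

We now use the standard covering for slowly varying norms \cite[\S1.4]{Ho}. Choose a maximal family of points $x_\alpha\in D$ for which the balls $\|y-x_\alpha\|_\alpha<\frac1{100}$ are disjoint. Here and below a subscript $\alpha$ stands for $x_\alpha$. Put
\[
W_\alpha=\{y:\|y-x_\alpha\|_\alpha<\tfrac1{10}\},\qquad \hat W_\alpha=\{y:\|y-x_\alpha\|_\alpha\le1\}\subset D .
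\]
By maximality and \eqref{slow}, the $W_\alpha$ cover $D$. If $y\in\hat W_\alpha$, then $\|x_\alpha-y\|_y\le2$, and the balls of radius $\frac1{200}$ for $\|\cdot\|_y$ about all such $x_\alpha$ are disjoint. Comparing volumes shows that each point lies in at most $q$ of the $\hat W_\alpha$.

\smallskip\noindent\emph{Step 2: a chain.}
A \emph{chain} is a finite sequence of pairs $(a_i,b_i)$, $1\le i\le n$, such that $a_1\in A_0$, $a_{i+1}=F(b_i)$, $F(b_n)\in A_1$, and $a_i,b_i$ lie in a common set $W_{\alpha_i}$.

Chains exist. The open sets $\phi_\R(W_\alpha)$ cover the path of Lemma \ref{lem:tower}. So there are members $W^0,\dots,W^l$ of the cover such that $W^0$ meets $A_0$, $W^l$ meets $A_1$, and $\phi_\R(W^j)$ meets $\phi_\R(W^{j+1})$ for each $j<l$. The flow on $E$ preserves a smooth finite volume, so recurrent points are dense. A recurrent point in $\phi_\R(W^j)\cap\phi_\R(W^{j+1})$ yields $b\in W^j$ with a forward iterate under $F$ in $W^{j+1}$. Likewise some $b\in W^l$ has a forward iterate in $A_1$. Concatenating these orbit segments, with $a_i=b_i$ at the intermediate returns, gives a chain.

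Take a shortest chain. Its labels $\alpha_i$ are distinct, for if $\alpha_i=\alpha_j$ with $i<j$ we could replace the pairs numbered $i$ to $j$ by $(a_i,b_j)$. For $\alpha=\alpha_i$, apply Lemma \ref{lem:lin} at $x_\alpha$ to the vector $b_i-a_i$. This gives points $z_{\alpha,0}=a_i,\ z_{\alpha,1},\dots,z_{\alpha,N}=b_i$ with
\begin{equation}\label{anchors}
\|z_{\alpha,k}-z_{\alpha,k-1}\|_{k,\alpha}\le m/N,\qquad\|z_{\alpha,k}-x_\alpha\|_\alpha\le\tfrac12 .
\end{equation}

\smallskip\noindent\emph{Step 3: routes.}
A \emph{route} is a finite sequence of \emph{steps} $(a,b)\in D\times D$ whose \emph{heights} run through $1,\dots,N$ a whole number of times. We require the following.
\begin{itemize}
\item The first step has $a\in A_0$, and the last step has $F(b)\in A_1$.
\item A step $(a,b)$ of height $k<N$ is followed by a step that begins at $b$. If $k=N$, the next step, if there is one, begins at $F(b)$.
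\item Each step carries a nonempty set $\Lambda$ of at most $q$ of the labels $\alpha_i$. Distinct steps of the same height carry disjoint sets.
\item For a step of height $k$, with $\sigma=\theta^{|\Lambda|}m/N$,
\begin{equation}\label{marked}
\|a-z_{\alpha,k}\|_{k,\alpha}\le\sigma\quad\text{and}\quad\|b-z_{\alpha,k}\|_{k,\alpha}\le\sigma\qquad\text{for all }\alpha\in\Lambda .
\end{equation}
\end{itemize}
By \eqref{anchors}, the steps $(z_{\alpha,k-1},z_{\alpha,k})$ with $\Lambda=\{\alpha\}$ form a route. Take a route with as few steps as possible.

Consider a step of height $k$ and a label $\alpha\in\Lambda$. We have $\theta\sigma\le\frac12$ and $\|\cdot\|_\alpha\le\|\cdot\|_{k,\alpha}$, so $a\in\hat W_\alpha$. By \eqref{slow} and \eqref{marked}, $\|b-a\|_{k,a}\le4\sigma$. Associate with the step the ellipsoid
\[
\cE=\{w:\|w-a\|_{k,a}\le4\sigma/\eta\},
\]
which contains $a$ and $b$. Every $w\in\cE$ satisfies
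\begin{equation}\label{ell}
\|w-z_{\alpha,k}\|_{k,\alpha}\le9\sigma/\eta\le\tfrac12\qquad\text{for all }\alpha\in\Lambda .
\end{equation}
In particular $\cE\subset\hat W_\alpha$ for all $\alpha\in\Lambda$.

We claim that distinct steps of the same height have disjoint ellipsoids. Suppose instead that a step $(a,b)$ and a later step $(a',b')$, both of height $k$, have ellipsoids with a common point $w$. Let $\Lambda,\Lambda'$ be their label sets, and let $\bar\sigma$ be the larger of their two values of $\sigma$. The point $w$ lies in $\hat W_\alpha$ for every $\alpha\in\Lambda\cup\Lambda'$, so $|\Lambda\cup\Lambda'|\le q$. By \eqref{ell} and \eqref{slow}, both $a$ and $b'$ are within $36\bar\sigma/\eta$ of $w$ in the norm $\|\cdot\|_{k,w}$. Hence, for every $\alpha\in\Lambda\cup\Lambda'$, both are within
\[
(72+9)\,\bar\sigma/\eta\ \le\ \theta\bar\sigma\ \le\ \theta^{|\Lambda\cup\Lambda'|}m/N
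\]
of $z_{\alpha,k}$ in the norm $\|\cdot\|_{k,\alpha}$. The last inequality holds because $\Lambda$ and $\Lambda'$ are disjoint and nonempty. We may therefore replace the two steps, and all steps between them, by the single step $(a,b')$ carrying $\Lambda\cup\Lambda'$. This is a shorter route, a contradiction.

\smallskip\noindent\emph{Step 4: the perturbation.}
Each ellipsoid lies in some $\hat W_\alpha$, so its radius in the norm $|\cdot|_{k,a}$ is at most a constant, depending only on the tower, times $\delta$. If $\delta$ was chosen small enough, Lemma \ref{lem:push} applies to every step, and the resulting functions are supported within distance $\epsilon$ of $E$. Their supports are disjoint, so their sum $g$ satisfies $\|g\|_{C^2}<\epsilon$. Each step $(a,b)$ of height $k$ is realised by a trajectory of $h+g$ from $(k-1,a)$ to $(k,b)$. The orbit segment of $h$ from $(N,b)$ to $F(b)$ does not meet $(0,N)\times D$, since $F$ is the first return map, and so it is unaffected by $g$. These pieces join to form a trajectory of $h+g$ from $A_0$ to $A_1$.
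\end{proof}

\end{document}
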